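\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The Light Cone of a Spacetime That Rewires Itself}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In Quantum Graphity, space is a graph whose links are quantum variables, and the speed of light is read off from a Lieb--Robinson bound. That derivation holds the graph fixed. We prove a bound for the joint dynamics of matter and graph, uniformly in the number of vertices. If degrees are bounded, interactions have strength $J$ and links are rewired locally at rate $\kappa$, the signal across an initial distance $r$ is at most of order $\exp(cJt-re^{-c\kappa t})$. The shortest signalling time is, up to constant factors, $\kappa^{-1}\ln(1+\kappa r/J)$. For the hard-core graphity model started on a graph of polynomial growth, we also prove a weaker light cone with no restriction on the degrees that develop.
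\end{abstract}

\section{Introduction}

A computer with fixed wiring has a speed limit, since data must cross the wires one at a time. If the Universe is a computation, gravity requires that the computation also rewrite the wiring. Is there still a speed limit?

Quantum Graphity \cite{KMS,HMLCSM} makes this question precise. Each pair of elementary systems carries a qubit recording whether the two are adjacent. Matter hops along the links that are present, and links are exchanged for matter. In \cite{Mar}, Markopoulou argues that such a model has a finite light cone, with the Lieb--Robinson velocity \cite{LR} as its speed of light. The calculation there counts paths on a given lattice, so it does not cover the term that makes the geometry dynamical.

Here we keep that term and obtain three results.
\begin{enumerate}
\item Every Hamiltonian that is local with respect to the current graph, with bounded degrees and bounded terms, obeys a Lieb--Robinson bound in the initial graph distance (Theorem \ref{thm:LR}). No background lattice is assumed, and the state may be any superposition of graphs, entangled with matter. At $\kappa=0$ we recover the linear cone of \cite{Mar}.
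\item The resulting cone is optimal up to constants (Theorem \ref{thm:sharp}). It is linear until times of order $1/\kappa$ and opens exponentially afterwards. So for $\kappa>0$ no finite speed, measured in the initial distance, holds for this class of models.
\item In the hard-core model of \cite{HMLCSM}, started on a graph of polynomial growth, a light cone exists at all times without any degree cutoff (Theorem \ref{thm:nocap}).
\end{enumerate}
Section 2 describes earlier work and the obstacles. Section 3 sets up the model and gives the statements and proofs. Section 4 collects consequences and open questions.

\section{The Problem of Locality on a Dynamical Graph}

On a fixed graph, propagation bounds are well understood \cite{NSY,CLY}. They have been used to estimate the speed of emergent photons \cite{HMPS} and extended to interacting bosons \cite{KVS,EL}. The study of trapped surfaces in graphity \cite{CHMR} also freezes the graph. One can regard graphity as an ordinary spin system on the complete graph $K_N$, but then all distances equal one and the standard velocity diverges with $N$.

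The closest work we know is that of Churilov \cite{Chu}. He confines the dynamical links to a fixed ambient graph of bounded degree and obtains a cone in the ambient metric. He also shows that no bound in the distance of the active graph can hold if one move may join two distant vertices. We have no ambient metric. Our moves are local in the active graph, and we show that this suffices for a bound in its distance.

In discrete time the situation is simpler. Causal graph dynamics, classical \cite{AD} or quantum \cite{AM}, postulate a bounded range of influence per step. In classical networks whose nodes may link to their second neighbours, distances can at most halve in each round, and pointer jumping turns a line into a binary tree in logarithmically many rounds \cite{MSS}. Our lower bound on the cone adapts that idea.

Hamiltonian evolution brings two further obstacles. First, arbitrarily many moves contribute in any time interval, and exponentially many different moves may alter a given distance. We handle this by measuring distance with a massive propagator, as in the walk distances of \cite{Cheb}, and using it in a Combes--Thomas weight \cite{CT}. Second, the bra and the ket of an observable can disagree about who the neighbours of a vertex are. We show that this disagreement is controlled by the same commutators that we want to bound.

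\section{Light Cones in Quantum Graphity}

\subsection{Local operators without a background}

There are $N$ vertices, each with a matter Hilbert space of any dimension. Each pair $ij$ carries a qubit, and $P_{ij}=|1\rangle\langle1|_{ij}$ projects on the link being present. A basis state $|G\rangle$ of these qubits is a graph. We identify functions of $G$ with diagonal operators.

For a vertex set $Y$, let $\mathcal A_Y$ be the algebra generated by the matter operators in $Y$, the operators on links with both ends in $Y$, and the projectors $P_{ij}$ with $i\in Y$. Such operators can read the links leaving $Y$ but cannot change them. Hence the algebras of disjoint sets commute.

Except in Theorem \ref{thm:nocap}, we work on the subspace of graphs of maximum degree at most $\Delta$. There $\mathcal A_Y$ consists of the restrictions of those operators that commute with the degree constraints. The compression of any element of the original algebra is of this form, because it leaves the degrees outside $Y$ unchanged.

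Let $\Pi_Y$ project on the graphs in which $Y$ induces a connected subgraph. We call a Hamiltonian \emph{local} if
\begin{equation}\label{local}
H(t)=\sum_{1\le |Y|\le k}h_Y(t),\qquad h_Y=h_Y^\dagger=\Pi_Yh_Y\Pi_Y\in\mathcal A_Y,
\end{equation}
where the terms are piecewise norm continuous in $t$ and
\begin{equation}
\|h_Y\|\le J,\qquad \|\langle G'|h_Y|G\rangle\|\le\kappa\le J\quad\text{for }G'\ne G .
\end{equation}
Thus $\kappa$ is the strength of the terms that change the graph. We write $\mathcal U(t,s)$ for the propagator, $\mathcal U(t)=\mathcal U(t,0)$, and $A(t)=\mathcal U(t)^\dagger A\,\mathcal U(t)$.

\subsection{Matter, geometry and the speed of signals}

Our main example is the model of \cite{HMLCSM} with hard-core bosons, $n_i=b_i^\dagger b_i\in\{0,1\}$, and one quantum exchanged at each end of a link:
\begin{align}\label{model}
H={}&\sum_i\mu_in_i+\sum_{i<j}P_{ij}\big[U_{ij}+J_{ij}(b_i^\dagger b_j+b_j^\dagger b_i)\big]\nonumber\\
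&+\sum_{i<j}\kappa_{ij}\sum_{m\ne i,j}P_{im}P_{mj}\big(|0\rangle\langle1|_{ij}\,b_i^\dagger b_j^\dagger+\text{h.c.}\big).
\end{align}
We let the real couplings depend on position and time. This Hamiltonian is local with $k=3$. We call the common neighbour $m$ a \emph{witness} of the exchange.

The factor $P_{im}P_{mj}$ belongs to the definition in \cite{HMLCSM} and is omitted in the summary \cite{Mar}. It is needed: without it, switching on a single coupling $\kappa_{xy}$ would carry a signal over any distance.

Fix nonempty vertex sets $X$ and $Z$. Let $\mathcal P_r$ project on the graphs in which their distance is at least $r$.

\begin{theorem}\label{thm:LR}
There is a constant $c=c(k,\Delta)$ with the following property. Let $H$ be local, let $X$ be arbitrary and $|Z|\le k$, and let $A\in\mathcal A_X$ and $B\in\mathcal A_Z$ have norm at most one. Then, for all $r,t\ge0$,
\begin{equation}\label{main}
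\max\big\{\|[A(t),B]\,\mathcal P_r\|,\ \|[B(t),A]\,\mathcal P_r\|\big\}\le 8k\exp\big(cJt-re^{-c\kappa t}\big).
\end{equation}
Moreover, for every integer $s\ge0$,
\begin{equation}\label{hubble}
\|(1-\mathcal P_{s+1})\,\mathcal U(t)\,\mathcal P_r\|\le4k(4\Delta)^s\exp\big(-re^{-c\kappa t}\big).
\end{equation}
\end{theorem}

The constants do not depend on $N$, on $|X|$ or on the matter dimension. In particular, $A$ may be a unitary that rewires all of $X$. Then (\ref{main}) bounds the change it causes in the later expectation value of $B$.

Define the \emph{signalling time} $t_*(r)$ as the infimum of the times at which $\|[A(t),B]\mathcal P_r\|\ge1$, over all $N,H,X,Z,A,B$ allowed in Theorem \ref{thm:LR}.

\begin{theorem}\label{thm:sharp}
Let $k\ge3$, $\Delta\ge4$, $0<\kappa\le J$, and let $r\ge e(1+\ln 8k)$ be an integer. Then, with $C=C(k,\Delta)$,
\begin{equation}
\frac1{C\kappa}\ln\Big(1+\frac{\kappa r}J\Big)\le t_*(r)\le\frac C\kappa\ln\Big(1+\frac{\kappa r}J\Big).
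\end{equation}
The upper bound is achieved by (\ref{model}) with time-dependent couplings.
\end{theorem}

\begin{theorem}\label{thm:nocap}
Consider (\ref{model}) with no degree cutoff and all couplings of modulus at most one. Let $G_0$ be a connected graph whose balls of radius $\rho\ge2$ have at most $\rho^\nu$ vertices, where $\nu\ge1$. Let $\psi$ be any normalized state with graph $G_0$. For $T\ge1$ put $\Gamma=\exp(e^{CT})$, with a suitable $C=C(\nu)$.

Let $B\in\mathcal A_{\{y\}}$ have norm at most one, and let $A$ be a unitary on the matter at $G_0$-distance at least $r$ from $y$. If $r\ge e^\Gamma$ and $0\le t\le T$, then
\begin{equation}
\big|\langle A\psi|B(t)|A\psi\rangle-\langle\psi|B(t)|\psi\rangle\big|\le\exp\big(-(\ln r)^2/\Gamma\big).
\end{equation}
\end{theorem}

So at every fixed time the signal decays faster than any power of the distance, uniformly in $N$.

\subsection{Distance: what a propagator sees}

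Until Section \ref{sec:nocap}, $C$ denotes constants depending only on $k$ and $\Delta$. We begin with an elementary estimate.

\begin{lemma}\label{lem:jensen}
Let $\zeta\ge1$, $0<\varepsilon\le1/8$ and $0\le\alpha_n\le\zeta4^{-n}$ for $n\ge0$. Put $g=\varepsilon+\sum_n\alpha_n$ and $D=\ln(4\zeta/g)$. Then $D\ge1$ and
\[
\sum_n(n+1)\alpha_n\le2gD .
\]
If $\alpha_n=0$ for $n<d$, then $D\ge d+1$ once $\varepsilon$ is small enough in terms of $d$.
\end{lemma}

\begin{proof}
We have $g\le(4/3+1/8)\zeta\le4\zeta/e$, so $D\ge1$. Let $g_0=g-\varepsilon$, which we may assume positive. Jensen's inequality gives
\[
2^{\sum_n(n+1)\alpha_n/g_0}\le\sum_n2^{n+1}\alpha_n/g_0\le4\zeta/g_0 .
\]
The second claim follows because $z\ln(4\zeta/z)$ increases on $(0,4\zeta/e]$. The last follows from $g_0\le\frac43\zeta4^{-d}$. \qed
\end{proof}

Let $\mathsf a$ be the adjacency matrix of $G$. Put $\lambda=1/(4\Delta)$ and $R=(1-\lambda\mathsf a)^{-1}$. The entry $R(x,y)$ is the sum of $\lambda^{\rm length}$ over walks from $x$ to $y$, and the row sums of $R$ are at most $4/3$. Keeping $X$ fixed, define for every nonempty $Z$ with $|Z|\le k$
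\begin{equation}
g_Z=\varepsilon+\langle1_X,R\,1_Z\rangle,\qquad D_Z=\ln(4k/g_Z).
\end{equation}
Lemma \ref{lem:jensen} applies with $\zeta=k$ and $\alpha_n=\lambda^n\langle1_X,\mathsf a^n1_Z\rangle$. We choose $\varepsilon$ so small that $D_Z\ge r$ on the range of $\mathcal P_r$. If the distance from $X$ to $Z$ is at most $s$, then $g_Z\ge\lambda^s$. So $D_Z$ behaves like the graph distance. Its advantage is part (iii) of the next lemma.

A \emph{move} from $G$ is a pair $(Y,G')$ such that $|Y|\le k$, the graph $G'\neq G$ differs from $G$ only inside $Y$, and $Y$ is connected in both graphs. In a given graph, each vertex lies in at most $C$ connected sets of size at most $k$, and hence takes part in at most $C$ moves.

\begin{lemma}\label{lem:geom}
\textup{(i)} If $|Y|\le k$ and every vertex of $Y$ is within distance $k$ of $Z$, then $D_Z\le D_Y+C$.

\textup{(ii)} If $(Y,G')$ is a move from $G$, or if $G$ and $G'$ differ only inside $Z$, then $|D_Z(G')-D_Z(G)|\le C$.

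\textup{(iii)} The sum of $|D_Z(G')-D_Z(G)|$ over all moves from $G$ is at most $CD_Z(G)$.
\end{lemma}

\begin{proof}
Let $u=R1_X$ and $w=R1_Z$, and write $u(Y)=\sum_{y\in Y}u(y)$. Adjacent vertices satisfy $u(v)\ge\lambda u(v')$, and likewise for $w$. This gives (i), since $g_Y=\varepsilon+u(Y)$.

Let primes refer to $G'$, which differs from $G$ only inside $Y$, and put $E=\mathsf a'-\mathsf a$. The resolvent identity
\begin{equation}\label{resolvent}
R'-R=\lambda RER+\lambda^2RER'ER
\end{equation}
gives $|g_Z'-g_Z|\le Cu(Y)w(Y)$. If $Y=Z$, this is at most $Cg_Z$. If $Y$ is connected, it is at most $Cu(y)w(y)$ for any $y\in Y$.

Splitting walks at their first visit to $y$ shows that
\begin{equation}\label{firstvisit}
R(x,y)R(y,z)\le R(y,y)R(x,z).
\end{equation}
Hence $u(y)w(y)\le\frac43g_Z$. In both cases $g_Z'\le Cg_Z$, and exchanging the two graphs proves (ii).

It follows that a move changes $D_Z$ by at most $Cu(y)w(y)/g_Z$ for any $y\in Y$. Finally,
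\begin{equation}\label{uw}
\sum_yu(y)w(y)=\sum_n(n+1)\alpha_n\le2g_ZD_Z ,
\end{equation}
which proves (iii). \qed
\end{proof}

\subsection{Bounding the propagation of information}

For $0<\theta\le1$ let $W_Z=e^{\theta D_Z}$. We first show that the motion of the graph can be compensated by letting $\theta$ decrease.

\begin{lemma}\label{lem:weight}
\textup{(i)} For $B\in\mathcal A_Z$ we have $\|W_Z^{-1}BW_Z\|\le C\|B\|$. For every $Y$ we have $\|W_Z^{-1}h_YW_Z\|\le CJ$.

\textup{(ii)} There is $C_0=C_0(k,\Delta)$ such that, if $\theta(\sigma)=\theta_0e^{-C_0\kappa\sigma}$ with $0<\theta_0\le1$, then for every local Hamiltonian $H'$ the operator
\[
\mathcal L=-iW_Z^{-1}H'W_Z+\dot\theta D_Z
\]
satisfies $\mathcal L+\mathcal L^\dagger\le0$.
\end{lemma}

\begin{proof}
For (i), split the operator according to the set of links that it flips. There are at most $2^{k^2}$ pieces. The norm of each piece is the largest norm of its blocks $\langle G'|\cdot|G\rangle$. By Lemma \ref{lem:geom}(ii), conjugation multiplies each block by at most $C$.

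For (ii), the Hermitian part of $-iW_Z^{-1}H'W_Z$ has blocks
\[
-i\sinh\big(\theta D_Z(G)-\theta D_Z(G')\big)\langle G'|H'|G\rangle .
\]
Only moves contribute. For $\phi=\sum_G\phi_G\otimes|G\rangle$, use $2\|\phi_G\|\|\phi_{G'}\|\le\|\phi_G\|^2+\|\phi_{G'}\|^2$. By Lemma \ref{lem:geom}(ii) and (iii), the expectation of the Hermitian part is at most $C_0\kappa\theta\sum_GD_Z(G)\|\phi_G\|^2$. This is cancelled by $\dot\theta D_Z$. \qed
\end{proof}

Solutions of $\dot F=F\mathcal L$ have nonincreasing norm, because $(FF^\dagger)^{\displaystyle\cdot}=F(\mathcal L+\mathcal L^\dagger)F^\dagger\le0$. Taking $F(\sigma)=e^{-\theta_0D_Z}\mathcal U(t,t-\sigma)e^{\theta(\sigma)D_Z}$ gives
\begin{equation}\label{CT}
\big\|e^{-\theta_0D_Z}\,\mathcal U(t)\,e^{\theta(t)D_Z}\big\|\le1 .
\end{equation}

We measure the spread of an operator $O$ by
\begin{equation}
\Lambda_\theta(O)=\max_{1\le|Z|\le k}\ \sup_{B\in\mathcal A_Z,\ \|B\|\le1}\|[B,O]\,W_Z\| .
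\end{equation}
Let $H_Z$ be the sum of the $h_Y$ with $Y\cap Z\ne\emptyset$. It can have of order $N^{k-1}$ terms, yet the following estimate does not depend on $N$.

\begin{lemma}\label{lem:comm}
For every bounded $O$, $\ \|[H_Z,O]\,W_Z\|\le CJ\,\Lambda_\theta(O)$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_\theta(O)$. All sums over $Y$ run over the sets that occur in $H_Z$. Since $\sum_Y\Pi_Y\le C$, the Cauchy--Schwarz inequality gives, for any operators $T_Y$,
\begin{equation}\label{overlap}
\Big\|\sum_Y\Pi_YT_Y\Pi_Y\Big\|\le C\max_Y\|\Pi_YT_Y\Pi_Y\| .
\end{equation}

\emph{Reading one vertex.} Let $\Phi^vO$ be the part of $O$ that is block diagonal in the list of neighbours of $v$. Let $S\in\mathcal A_{\{v\}}$ multiply each possible list by an independent uniform sign. Then $O-\Phi^vO$ is the average of $S[S,O]$, so
\begin{equation}\label{onevertex}
\|(O-\Phi^vO)W_{\{v\}}\|\le\Lambda .
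\end{equation}

\emph{Exploring the neighbourhood.} Explore a graph as follows. At each step, take the first unread vertex that the links revealed so far place within distance $k$ of $Z$, and read its list of neighbours. If there is none, reread a fixed vertex of $Z$. After $n=k(\Delta+1)^k$ steps, every vertex within distance $k$ of $Z$ has been read.

Let $Q_\omega$ project on the graphs that produce the record $\omega$. Put $\Phi_jO=\sum_\omega Q_\omega OQ_\omega$, summed over records of $j$ steps. A record determines the next vertex $v(\omega)$, so
\[
\Phi_jO-\Phi_{j+1}O=\sum_\omega Q_\omega\big(O-\Phi^{v(\omega)}O\big)Q_\omega .
\]
This sum is block diagonal. On the block $\omega$, Lemma \ref{lem:geom}(i) gives $W_Z\le CW_{\{v(\omega)\}}$. Using (\ref{onevertex}) and summing over $j<n$, we find that $O_1=O-\Phi_nO$ satisfies
\begin{equation}\label{O1}
\|O_1W_Z\|\le C\Lambda .
\end{equation}

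\emph{Splitting the commutator.} The complete record determines whether each $Y$ is connected. So $\Phi_nO$ commutes with each $\Pi_Y$, and therefore
\[
[H_Z,O]=[H_Z,O_1]-\sum_Y\Pi_Y[h_Y,O_1]\Pi_Y+\sum_Y\Pi_Y[h_Y,O]\Pi_Y .
\]
Multiply on the right by $W_Z$. By (\ref{overlap}) and Lemma \ref{lem:weight}(i), both $H_Z$ and $W_Z^{-1}H_ZW_Z$ have norm at most $CJ$. Together with (\ref{O1}), the same two estimates bound the first two terms by $CJ\Lambda$.

For the third term, $W_Z\le CW_Y$ on the range of $\Pi_Y$ by Lemma \ref{lem:geom}(i), and $\|[h_Y,O]W_Y\|\le J\Lambda$ by definition. Now apply (\ref{overlap}). \qed
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:LR}.}
Let $O(\sigma)$ solve $\dot O=i[H'(\sigma),O]$ with $O(0)=A$, where $H'$ is local, and let $\theta(\sigma)=e^{-C_0\kappa\sigma}$. Take any $Z$ with $1\le|Z|\le k$ and any $B\in\mathcal A_Z$ with $\|B\|\le1$. The Hamiltonian $H''=H'-H'_Z$ commutes with $B$. Hence $F=[B,O]W_Z$ satisfies
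\[
\dot F=iH''F+F\mathcal L+i\big[B,[H_Z',O]\big]W_Z ,
\]
where $\mathcal L$ is built from $H''$.

The first term generates multiplication by a unitary on the left. The second generates multiplication by a contraction on the right. By Lemmas \ref{lem:weight}(i) and \ref{lem:comm}, the third has norm at most $CJ\Lambda(\sigma)$, where $\Lambda(\sigma)=\Lambda_{\theta(\sigma)}(O(\sigma))$. Duhamel's formula and the supremum over $Z$ and $B$ give
\[
\Lambda(t)\le\Lambda(0)+CJ\int_0^t\Lambda(\sigma)\,d\sigma .
\]
Initially $[B,A]=0$ unless $Z$ meets $X$. In that case $g_Z\ge1$ and $W_Z\le4k$. So $\Lambda(0)\le8k$, and Gr\"onwall's inequality yields
\begin{equation}\label{gron}
\|[B,O(t)]\,e^{\theta_1D_Z}\|\le8k\,e^{CJt},\qquad\theta_1=e^{-C_0\kappa t}.
\end{equation}

With $H'(\sigma)=H(t-\sigma)$ we have $O(t)=A(t)$. Since $\|e^{-\theta_1D_Z}\mathcal P_r\|\le e^{-\theta_1r}$, this bounds the first commutator in (\ref{main}).

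With $H'(\sigma)=-H(\sigma)$ we have $[B(t),A]=\mathcal U(t)^\dagger[B,O(t)]\,\mathcal U(t)$. Combining (\ref{gron}) with (\ref{CT}) at $\theta_0=\theta_1$ bounds the second commutator by $8k\exp(CJt-\theta_1^2r)$.

Finally, (\ref{hubble}) follows from (\ref{CT}) at $\theta_0=1$, because $e^{D_Z}\le4k(4\Delta)^s$ when the distance is at most $s$. \qed

\subsection{A universe that saturates the bound}

\emph{Proof of Theorem \ref{thm:sharp}.}
Put $\eta=\ln8k$. By (\ref{main}), a commutator of norm at least one requires $r\le e^{c\kappa t}(cJt+\eta)$. Since $r\ge e(1+\eta)$ and $\kappa\le J$, this forces $cJt\ge1$. Using $z\le\sinh z$, we get
\[
r\le(1+\eta)\,cJt\,e^{c\kappa t}\le(1+\eta)\frac J{2\kappa}\big(e^{2c\kappa t}-1\big).
\]
The lower bound on $t_*$ follows by concavity of the logarithm.

For the upper bound we drive (\ref{model}) with pulses that take the current basis state to another basis state, up to a phase. A hopping pulse of duration $\pi/(2J)$ swaps the occupations of two adjacent vertices. An exchange pulse of duration $\pi/(2\kappa)$, on a pair with exactly one witness, converts two bosons into a link or the reverse.

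Suppose that $a,m,b$ is a path in a tree, with $a,b$ occupied and $m$ empty. One exchange pulse creates the link $ab$ and empties $a$ and $b$. A second deletes $am$, whose only witness is $b$. We call this the \emph{slide} $(a,m,b)$. It replaces $am$ by $ab$ and leaves a tree.

Start from a path $x,v_0,\dots,v_n,y$ with $n=r-2$, and call $v_0,\dots,v_n$ the backbone. Attach a leaf, its \emph{partner}, to each backbone vertex, and place one boson on each backbone vertex. Between rounds we maintain the following properties:
\begin{itemize}
\item the graph is a tree of maximum degree three;
\item each backbone vertex has exactly one neighbour off the path from $x$ to $y$, its partner;
\item each backbone vertex and its partner hold exactly one boson between them.
\end{itemize}

In one round, consider each triple $(v,v',v'')=(v_{2j},v_{2j+1},v_{2j+2})$. Let $p,p'$ be the partners of $v,v'$. The cluster $\{v,v',v'',p,p'\}$ is connected and holds two or three bosons. A bounded number of swaps inside it therefore prepares the occupations for any slide.

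Perform the slide $(v'',v',v)$ and then the slide $(p,v,v')$. The cluster stays connected and no degree exceeds four. Now $v$ is adjacent to $v''$, its new partner is $v'$, and $p,p'$ hang from $v'$. Use swaps to restore the occupation of $v''$ and to leave exactly one boson on $\{v,v'\}$.

The clusters with even $j$ are disjoint and are processed together, followed by those with odd $j$. A round thus takes time $O(1/\kappa)$, preserves the three properties, and replaces $n$ by $\lceil n/2\rceil$.

After $q$ rounds, swap the occupation of $x$ along the remaining path to $y$. The final value of $n_y$ equals the initial value of $n_x$. Thus $A=1-2n_y$ and $B=b_x+b_x^\dagger$ satisfy $\|[A(t),B]\mathcal P_r\|=2$ at a time
\[
t\le O(q/\kappa)+(2^{-q}r+3)\,\pi/(2J).
\]
Take $z=\kappa r/J$ and $q=\lfloor\log_2(1+z)\rfloor$. Then $2^{-q}r/J\le2z/(\kappa(1+z))$. Both this quantity and $1/J$ are at most $(2/\kappa)\ln(1+z)$. \qed

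\medskip
The external timing can be removed by the usual clock construction \cite{How}, at the price of larger matter spaces. Give each vertex a register storing its role and a clock $L^2(\mathbb R)$ whose Hamiltonian is its momentum. Use smooth pulses separated by short gaps, and let each pair read the time from the mean position of its two clocks. The resulting Hamiltonian is time independent and invariant under relabelling of the vertices. In the interaction picture of the clocks it has the form (\ref{local}). With initial clock positions confined to a narrow window, it carries out the same protocol.

\subsection{Highly connected regions}\label{sec:nocap}

We now remove the degree cutoff, so that the dense regions studied in \cite{HMLCSM,CHMR} may form. As in the bosonic bounds of \cite{KVS}, we first show that dangerous configurations are rare and then truncate the Hamiltonian. Here those configurations contain high degrees or long links.

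Assume the hypotheses of Theorem \ref{thm:nocap}. From now on $C$ depends only on $\nu$. Balls, diameters and lengths of links refer to the metric of $G_0$. Define
\[
p_t(\ell)=\max_x\big\|\mathbf 1[x\text{ has a link longer than }\ell]\,\psi(t)\big\| .
\]
A configuration $\xi$ consists of a graph and occupation numbers. For any real function $f(\xi,t)$, bounding the matrix elements of $i[H,f]$ gives
\begin{equation}\label{drift}
\frac d{dt}\langle f\rangle\le\Big\langle\partial_tf(\xi)+\sum_{\xi'}|H_{\xi'\xi}|\,|f(\xi')-f(\xi)|\Big\rangle .
\end{equation}

Fix a vertex $x$ and a scale $\ell=e^L$ with $L\ge1$. Let $\Omega$ be the ball of radius $\ell^3$ about $x$, so that $|\Omega|\le e^{3\nu L}$. Put
\[
q_v=n_v+\deg v,\qquad\beta=e^{-2T},\qquad K=\lceil(2^\nu+3\nu)L/\beta\rceil .
\]
Call a configuration \emph{good} if $\Xi=\sum_{v\in\Omega}\max(q_v-K,0)$ is at most $K^2$. Let $\chi$ project on the good configurations. Exchanges conserve every $q_v$, so they commute with $\chi$.

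\begin{lemma}\label{lem:good}
For $0\le t\le T$, $\ \|(1-\chi)\psi(t)\|\le e^{-12L^2}$.
\end{lemma}

\begin{proof}
For a fixed set $S$ let $q_S=\sum_{v\in S}q_v$. At most $q_S$ hops can change $q_S$, each by one. By (\ref{drift}) and $e^z-1\le2z$ on $[0,1]$, the expectation of $\exp(e^{-2t}q_S)$ does not increase. Initially $q_v\le2^\nu$, so $\langle e^{\beta q_S}\rangle\le e^{2^\nu|S|}$. Therefore
\[
\langle e^{\beta\Xi}\rangle\le\sum_{S\subseteq\Omega}\big\langle e^{\beta(q_S-K|S|)}\big\rangle\le(1+e^{-3\nu L})^{|\Omega|}\le e .
\]
Since $\beta K^2\ge25L^2$, Markov's inequality finishes the proof. \qed
\end{proof}

In a good configuration, the degrees in $\Omega$ are at most $2K^2$. Deleting at most $K^2$ links brings them all down to at most $K$. So the adjacency matrix of the subgraph induced on $\Omega$ splits as $\mathsf a=\mathsf a_1+\mathsf a_2$, where $\mathsf a_1$ has row sums at most $K$ and $\mathsf a_2$ has at most $2K^2$ nonzero entries. In particular $\|\mathsf a\|\le K+\sqrt2K\le3K$.

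We use this bound to define a distance from $x$ to the outside of $\Omega$. Let $\partial$ be the set of vertices of $\Omega$ that currently have a neighbour outside $\Omega$, and let $I=\Omega\setminus\partial$. Put $\lambda=1/(12K)$, and let $M$ be $\lambda\mathsf a$ with the rows in $\partial$ set to zero. Then $\|M\|\le1/4$. Define
\[
R=(1-M)^{-1},\quad u(v)=R(x,v),\quad w=R1_\partial,\quad g=\varepsilon+w(x),\quad D=\ln\frac{4|\Omega|}g .
\]
Thus $w(x)$ is a sum over walks from $x$ stopped at $\partial$. Lemma \ref{lem:jensen} applies with $\zeta=|\Omega|$ and $\alpha_n=(M^n1_\partial)(x)$. As in (\ref{uw}), $\sum_vu(v)w(v)\le2gD$.

We also have $w\le K$. Indeed, split $M=M_1+M_2$ as above and put $R_1=(1-M_1)^{-1}$. The entries of $R_11_\Omega$ are at most $12/11$, so $M_2R_11_\Omega$ has $\ell^1$ norm, and hence $\ell^2$ norm, at most $2K/11$. Now use $R=R_1+RM_2R_1$ and $\|R\|\le4/3$.

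\begin{lemma}\label{lem:rate}
From a good configuration, each available exchange changes $D$ by at most $32K$. Summed over the exchanges, counted once for each witness,
\[
\sum|D'-D|\le C(KD+K^8).
\]
\end{lemma}

\begin{proof}
Consider an exchange on $ij$ with witness $m$. The new configuration is also good. There are three cases.

\emph{The witness is outside $\Omega$.} In both graphs, each of $i,j$ is either outside $\Omega$ or in $\partial$. So $\partial$, $M$ and $D$ do not change.

\emph{The witness is in $\partial$.} Only the rows $i,j$ of $M$ and the entries $i,j$ of $1_\partial$ can change. Split the walks from $x$ at their first visit to $\{i,j\}$. This gives
\[
g=g_*+\sum_{v\in\{i,j\}\cap\Omega}\varphi(v)w(v),
\]
where $g_*>0$ and $0\le\varphi(v)\le u(v)$ are the same for both graphs. Each such $v$ is adjacent to $m$, so $\lambda\le w(v),w'(v)\le K$. Therefore
\[
|D'-D|\le\ln(12K^2)\le32K,\qquad|D'-D|\le12K^3\,\frac{u(i)+u(j)}g ,
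\]
where $u=0$ outside $\Omega$.

If $i\in I$, then $u(i)\le u(m)/\lambda$. Otherwise $i$ is in $\partial$ or contributes nothing. A given vertex of $\partial$ occurs in at most $8K^4$ of the triples under consideration, and $\sum_{v\in\partial}u(v)=w(x)\le g$. So this case contributes at most $CK^8$.

\emph{The witness is in $I$.} Now $i,j\in\Omega$ and $\partial$ does not change. Let $\tilde u=u1_I$. The resolvent identity, as in (\ref{resolvent}), gives
\[
|g'-g|\le2\lambda\big[\tilde u(i)w(j)+\tilde u(j)w(i)\big]+2\lambda^2\big[u(i)w(i)+u(j)w(j)\big].
\]
We have $\lambda(\mathsf a\tilde u)(m)\le u(m)$ and $\lambda(\mathsf aw)(m)=w(m)$. So the first term sums to at most $(2/\lambda)\sum_vu(v)w(v)$. A given endpoint $i$ occurs in at most $K\deg i+K^2\le3K^3$ triples. So the second term sums to at most $K\sum_vu(v)w(v)$. Altogether $\sum|g'-g|\le50KgD$, and the exchanges with $g'\ge g/2$ contribute at most $100KD$.

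It remains to bound the individual changes and to treat $g'<g/2$. Let $\gamma\ge1$ be the number of witnesses of $ij$ in $I$. Interpolate linearly between $M$ and $M'$, with parameter $s\in[0,1]$. Then $\|M_s\|\le1/4$ and
\[
|dg_s/ds|=\lambda\big[\tilde u_s(i)w_s(j)+\tilde u_s(j)w_s(i)\big].
\]
If $i\in I$, the two-step walks through the witnesses give $w_s(i)\ge\gamma\lambda^2w_s(j)$. Also $u_s(i)w_s(i)\le\frac43g_s$ by (\ref{firstvisit}). The same holds with $i$ and $j$ exchanged. Hence
\[
|D'-D|\le\frac8{3\gamma\lambda}=\frac{32K}\gamma .
\]
If $g'<g/2$, the link $ij$ is being deleted, and the walks that use it carry weight greater than $g/2$. Since $\sum_nn\alpha_n\le2gD$, there are at most $4D$ such links. Counted with their witnesses, they contribute at most $128KD$. \qed
\end{proof}

The coefficient of $D$ in this lemma is linear in $K$, and hence in $\ln\ell$. This allows a time step that does not depend on the scale.

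\begin{lemma}\label{lem:step}
If $L\ge CT$, $0\le\tau\le\beta/C$ and $t+\tau\le T$, then
\[
p_{t+\tau}(e^{3L})\le e^{3\nu L}p_t(e^L)+e^{-L^2}.
\]
\end{lemma}

\begin{proof}
Let $Q$ project on the graphs in which every link meeting $\Omega$ has length at most $\ell$. Let $\phi(s)$ evolve under $\chi H\chi$ from $\phi(0)=\chi Q\psi(t)$. Only hops on links meeting $\Omega$ contribute to $\chi H(1-\chi)$. They preserve the graph, so this operator has norm at most $2K^2|\Omega|$. Duhamel's formula and Lemma \ref{lem:good} give
\begin{equation}\label{duh}
\|\psi(t+\tau)-\phi(\tau)\|\le|\Omega|\,p_t(\ell)+(1+2K^2|\Omega|)e^{-12L^2}.
\end{equation}

Apply (\ref{drift}) to $\phi$, with
\[
f=e^{-\theta(s)D},\qquad\theta(s)=(32K)^{-1}e^{-C_1K(\tau-s)} .
\]
Hops do not change $D$. For an exchange, $\theta|D'-D|\le1$, so $|f'-f|\le2\theta|D'-D|f$. If $C_1$ is large enough, Lemma \ref{lem:rate} gives $d\langle f\rangle/ds\le CK^8\langle f\rangle$. The restriction on $\tau$ ensures $C_1K\tau\le L$, so that $\theta(0)\ge1/(32K\ell)$.

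On the range of $Q$, a walk from $x$ to $\partial$ needs more than $\ell^2-1$ steps. So $D\ge\ell^2$ there if $\varepsilon$ is small. On the other hand, if $x$ has a link longer than $\ell^3$, then $x\in\partial$. In that case $g\ge1$, and $f\ge e^{-1}$ at $s=\tau$. The squared norm of this component of $\phi(\tau)$ is therefore at most
\[
\exp\big(1+CK^8-\ell/(32K)\big).
\]
Since $K\le CLe^{2T}$, this is at most $e^{-6L^2}$ for $L\ge CT$. Combine this with (\ref{duh}) and maximize over $x$. \qed
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:nocap}.}
Divide $[0,t]$ into $n=\lceil CT/\beta\rceil$ equal steps. Apply Lemma \ref{lem:step} at the scales $3^{-n}L,\dots,L/3$, starting from $p_0=0$. For $L\ge3^nCT$ this gives $p_t(e^L)\le n\exp(2\nu L-9^{-n}L^2)$. Hence, with $\Gamma_0=\exp(e^{CT})$,
\begin{equation}\label{tail}
p_t(e^L)\le e^{-L^2/\Gamma_0}\qquad\text{for }L\ge\Gamma_0,\ t\le T .
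\end{equation}

Now put $\ell=r^{1/(4\nu+2)}$. Obtain $\tilde H$ from $H$ by dropping each $h_Y$ for which $Y$ has diameter greater than $\ell$ and meets the ball of radius $r$ about $y$. There are at most $r^\nu d^{2\nu}$ such sets of diameter $d$. If one of them is connected, it contains a link longer than $d/3$. Since $|Y|\le3$ and $\|h_Y\|\le3$, we get $\|h_Y\psi(t)\|\le9p_t(d/3)$.

By Duhamel's formula and (\ref{tail}), replacing $H$ by $\tilde H$ changes $\psi(t)$ by at most
\begin{equation}\label{trunc}
9Tr^\nu\sum_{d>\ell}d^{2\nu}e^{-(\ln(d/3))^2/\Gamma_0}\le e^{-(\ln r)^2/(C\Gamma_0)},
\end{equation}
provided $\ln r\ge C\Gamma_0$. The same holds for the initial state $A\psi$, which also has graph $G_0$.

For $\tilde H$ we use the standard commutator iteration \cite{LR,NSY}. It requires only that the algebras of disjoint sets commute. Let $F_Z(t)$ be the supremum of $\|[B'(t),A]\|$ over $B'\in\mathcal A_Z$ with $\|B'\|\le1$, evolved by $\tilde H$. Then
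\[
F_Z(t)\le F_Z(0)+2\sum_{Y\cap Z\ne\emptyset}\int_0^t\|h_Y(s)\|\,F_Y(s)\,ds ,
\]
with the sum over the terms of $\tilde H$. For a set $Z$ of at most three vertices inside the ball, there are at most $3\ell^{2\nu}$ terms, each of diameter at most $\ell$.

Starting from $\{y\}$, we can iterate $j=\lfloor r/\ell\rfloor$ times while the initial values vanish. Since $F_Y\le2$ and $\ell^{2\nu+1}=\sqrt r$,
\[
F_{\{y\}}(t)\le2\,(18\ell^{2\nu}T)^j/j!\le2e^{-\sqrt r}.
\]
The signal under $H$ is at most this quantity plus four times (\ref{trunc}). Enlarging the constant in $\Gamma$ completes the proof. \qed

\section{Discussion}

A light cone survives when the wiring of the computation becomes a quantum variable, provided that the wiring changes locally. Its shape differs from the one found on a fixed lattice. We close with two consequences and the questions that remain.

\emph{When is there a speed of light?} For $t\lesssim1/\kappa$, equation (\ref{main}) is an ordinary Lieb--Robinson bound with velocity of order $J$. This justifies the finite speed of \cite{Mar} up to distances of order $J/\kappa$. Theorem \ref{thm:sharp} shows that locality alone cannot justify it beyond that scale.

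\emph{A bound on the Hubble rate.} Equation (\ref{hubble}) says that large distances shrink at most exponentially, at a rate of order $\kappa$. In a universe with scale factor $e^{-\kappa t}$, a signal of speed $J$ covers the comoving distance $(J/\kappa)(e^{\kappa t}-1)$. Up to constants, this is the cone of Theorem \ref{thm:sharp}. The extremal light cone of graphity thus has the shape of that of a contracting de Sitter space.

\emph{What remains open?} Theorem \ref{thm:nocap} gives a cone whose radius is triply exponential in time, and we do not claim that this is optimal. Theorem \ref{thm:LR} covers bosons with any fixed occupation cutoff, but we have not treated unbounded occupation numbers. Finally, our fast protocol uses either driven couplings or clocks. We do not know whether (\ref{model}) with constant, uniform couplings has states in which distances contract exponentially.

\begin{thebibliography}{99}
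\bibitem{Mar} F. Markopoulou, The computing spacetime, arXiv:1201.3398.
\bibitem{KMS} T. Konopka, F. Markopoulou, S. Severini, Quantum graphity: a model of emergent locality, Phys. Rev. D 77, 104029 (2008).
\bibitem{HMLCSM} A. Hamma, F. Markopoulou, S. Lloyd, F. Caravelli, S. Severini, K. Markstr\"om, A quantum Bose-Hubbard model with evolving graph as toy model for emergent spacetime, Phys. Rev. D 81, 104032 (2010).
\bibitem{LR} E. H. Lieb, D. W. Robinson, The finite group velocity of quantum spin systems, Commun. Math. Phys. 28, 251 (1972).
\bibitem{NSY} B. Nachtergaele, R. Sims, A. Young, Quasi-locality bounds for quantum lattice systems, Part I, arXiv:1810.02428.
\bibitem{CLY} C.-F. Chen, A. Lucas, C. Yin, Speed limits and locality in many-body quantum dynamics, arXiv:2303.07386.
\bibitem{HMPS} A. Hamma, F. Markopoulou, I. Pr\'emont-Schwarz, S. Severini, Lieb-Robinson bounds and the speed of light from topological order, Phys. Rev. Lett. 102, 017204 (2009).
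\bibitem{KVS} T. Kuwahara, T. V. Vu, K. Saito, Effective light cone and digital quantum simulation of interacting bosons, arXiv:2206.14736.
\bibitem{EL} A. Elgart, M. Lemm, Lieb-Robinson bounds for Bose-Hubbard Hamiltonians via path expansions, arXiv:2611.02263.
\bibitem{CHMR} F. Caravelli, A. Hamma, F. Markopoulou, A. Riera, Trapped surfaces and emergent curved space in the Bose-Hubbard model, arXiv:1108.2013.
\bibitem{Chu} M. V. Churilov, Gauge-invariant matter on a dynamical graph, arXiv:2612.24375.
\bibitem{AD} P. Arrighi, G. Dowek, Causal graph dynamics, arXiv:1202.1098.
\bibitem{AM} P. Arrighi, S. Martiel, Quantum causal graph dynamics, arXiv:1607.06700.
\bibitem{MSS} O. Michail, G. Skretas, P. G. Spirakis, Distributed computation and reconfiguration in actively dynamic networks, arXiv:2003.03355.
\bibitem{Cheb} P. Chebotarev, The walk distances in graphs, Discrete Appl. Math. 160, 1484 (2012).
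\bibitem{CT} J.-M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Commun. Math. Phys. 34, 251 (1973).
\bibitem{How} J. S. Howland, Stationary scattering theory for time-dependent Hamiltonians, Math. Ann. 207, 315 (1974).
\end{thebibliography}

\end{document}
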